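\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\C{{\mathcal C}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\Av{\mathrm{Av}}
\newcommand\cyc{\mathrm{cyc}}
\newcommand\Prob{{\mathbb P}}
\newcommand\Ex{{\mathbb E}}

\title{Growth rates of cyclic permutations in pattern-avoiding classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the cyclic permutations in a sum-closed or skew-closed permutation class have the same upper growth rate as the whole class: this happens if and only if the indecomposable permutations do. Cyclic permutations also attain the upper growth rate of every class whose generating function converges at its radius of convergence. As an application, the numbers of $n$-cycles avoiding 1324 and avoiding 4231 are both $L^{n-o(n)}$, where $L$ is the Stanley--Wilf limit of these patterns.

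The proof rests on a theorem about individual permutations. Unless a pattern-avoiding permutation looks locally like a direct sum or a skew sum, one can delete a small fraction of its entries so that almost all pairs of consecutive integers end up in the same cycle.
\end{abstract}

\maketitle

\begin{center} MR Subject Classifications: 05A05, 05A16, 60C05 \end{center}

\section{Introduction}

Pattern avoidance is read from the one-line notation of a permutation, and it has proved hard to combine with the cycle notation. For cycles of length one much is known. Elizalde \cite{Eli} found the distribution of fixed points and excedances for nearly all sets of forbidden patterns of length~3, and he closed by asking about the whole cycle structure. In 2007 Stanley asked how many cyclic permutations avoid a given pattern of length~3 (see \cite{BC}).

Work on these questions has mostly treated specific short patterns. In \cite{AE,BC}, cycles avoiding two patterns of length~3 are counted for every pair except $\{132,213\}$. For this pair, \cite{Hua,La2} place the growth rate between $1.23$ and $\sqrt2$, although the class has growth rate~2. In \cite{La1} it is shown that 321-avoiding cycles have a growth rate, which is at least $3.141$. Recently, separable derangements were shown to have the same growth rate as all separable permutations \cite{DGPS}. Thus cycles are exponentially rare in some classes, while in others it takes work even to exclude fixed points. Our goal is a general criterion that separates the two behaviors.

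\medskip

A permutation $\pi$ \emph{avoids} $\sigma$ if no subsequence of $\pi$ is order-isomorphic to $\sigma$. For a set $\Sigma$ of patterns, the permutations avoiding all of them form a \emph{class} $\Av(\Sigma)$. Throughout, classes are infinite and $\Sigma$ is nonempty. If $X$ is a set of permutations, $X_n$ denotes its members of length $n$, and $\limsup|X_n|^{1/n}$ is its \emph{upper growth rate}. A permutation is \emph{cyclic} if it has only one cycle.

The \emph{sum} $\alpha\oplus\beta$ places $\beta$ to the northeast of $\alpha$, and the \emph{skew sum} $\alpha\ominus\beta$ places it to the southeast. A class closed under one of these operations is \emph{sum-closed} or \emph{skew-closed}. Its \emph{indecomposable} members are the nonempty ones that cannot be split by that operation. The class is \emph{supercritical} if these have a smaller upper growth rate than the class. Every class $\Av(\sigma)$ is sum-closed or skew-closed.

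Our main result, Theorem~\ref{th:main}, is that \emph{the cyclic permutations of a sum-closed or skew-closed class attain its upper growth rate if and only if the class is not supercritical}. They also attain it in every class whose generating function converges at its radius of convergence. The set $\Sigma$ may be infinite, and the growth rate need not be known.

\medskip

Section~\ref{sec:tools} sets up the notation and shows that, under these hypotheses, there are many permutations that almost nowhere resemble a sum or a skew sum. Section~\ref{sec:merge} shows how to merge the cycles of such a permutation by deleting few entries. In Section~\ref{sec:general} we deduce the main theorem. Section~\ref{sec:single} applies it to single patterns, covering all patterns of lengths 3, 4 and~5, including 1324 and 4231, and all but a fraction $O(k^{-4})$ of those of length $k$. The last section lists what remains open.

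\section{Classes and entries}\label{sec:tools}

\subsection{Entries and grids}

We identify $\pi$ with the set of its \emph{entries} $(i,\pi_i)$. The first coordinate is the \emph{position} and the second is the \emph{value}. Their differences are the \emph{horizontal} and \emph{vertical distances}. Two entries are \emph{inverted} if one is northwest of the other. Every set of entries has a \emph{pattern}, the permutation order-isomorphic to it.

\begin{theorem}[\cite{MT,Kla}]\label{th:MT}
For every $\sigma$ there is a constant $c$ such that each $m\times m$ zero-one matrix avoiding $\sigma$ has at most $cm$ ones, and there are at most $c^m$ such matrices.
\end{theorem}

We apply this by cutting the positions and the values of a $\sigma$-avoiding permutation into at most $m$ intervals each, called \emph{bands}. The matrix that records the nonempty cells of the resulting grid avoids $\sigma$.

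\subsection{Sums and generating functions}

For a class $\C$, write $a_n=|\C_n|$ and let $L<\infty$ be its upper growth rate. If $\C$ is sum-closed or skew-closed, let $S(z)=\sum s_nz^n$ count its indecomposable members, so that
$$\sum_{n\ge0}a_nz^n=\frac1{1-S(z)}.$$
In this case $a_{m+n}\ge a_ma_n$. Hence $a_n^{1/n}\to L$, $a_n\le L^n$ and $S(1/L)\le1$.

We call $\C$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(i)] $\sum_n a_nL^{-n}<\infty$;
\item[(ii)] $\C$ is sum-closed or skew-closed, and it is not supercritical.
\end{itemize}
In both cases $L>1$ and $a_n=O(L^n)$.

\subsection{Pure entries}

Let $R,K\ge1$. An entry $p$ is \emph{$(R,K)$-rising} if every entry that is inverted with $p$, and is within horizontal or vertical distance $K$ of $p$, is within both horizontal and vertical distance $R$ of $p$. We define \emph{$(R,K)$-falling} in the same way, with ``not inverted'' in place of ``inverted''. An entry is \emph{$(R,K)$-pure} if it is rising or falling. Around a pure entry the permutation looks like a sum or a skew sum, apart from a bounded defect.

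The next lemma uses a many-to-many counting argument of the kind found in Kesten's pattern theorem \cite{Kes}.

\begin{lemma}\label{lem:pure}
Let $\C$ be admissible. Let $\F=\C$ in case \textup{(i)}, and let $\F$ be the set of its indecomposable members in case \textup{(ii)}. For every $R$ and $\varepsilon>0$ there are $K$ and $\lambda<L$ such that, for large $n$, at most $\lambda^n$ members of $\F_n$ have $\varepsilon n$ or more $(R,K)$-pure entries.
\end{lemma}

\begin{proof}
In case (ii) we may assume, by reversal, that $\C$ is sum-closed. Let $K$ be large, and let $\pi\in\F_n$ have at least $\varepsilon n$ pure entries. Cut the positions and the values into at most $2n/K$ bands of width at most $K$. At most $2cn/K$ cells are nonempty.

Call $(p,q)$ a \emph{good pair} if $p$ and $q$ lie in the same cell, are both rising or both falling, and $q$ is more than $R$ positions to the right of $p$. Put $\beta=\varepsilon^2/(64c)$. By the Cauchy--Schwarz inequality, the number of good pairs is at least
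$$\frac12\left(\frac{(\varepsilon n/2)^2}{2cn/K}-(2R+1)n\right)\ge2\beta Kn.$$
A band contains at most $K^2$ of them. So, for $t=\lfloor\beta n/(2K)\rfloor$, there are at least $(\beta Kn)^t/t!$ sets of $t$ good pairs with no two in a common band.

In a good pair, $q$ is above $p$ in the rising case and below $p$ in the falling case. Let $Q$ be the set of entries strictly between $p$ and $q$ in both position and value. By purity, an entry strictly between them in only one of the two orders is within distance $R$ of $p$ or of $q$, both horizontally and vertically.

We claim that the possible patterns of $Q$ have total weight $\sum_QL^{-|Q|}$ at most a constant $W$ that is independent of $K$. In case (i) this is the hypothesis. In case (ii), the patterns with $1\ominus Q\in\C$ or $Q\ominus1\in\C$ have weight at most $2LS(1/L)\le2L$, because these skew sums are indecomposable. This covers falling pairs. The patterns with fewer than $2R$ sum components have weight at most $2R$.

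It remains to consider a rising pair with $Q=Q_1\oplus Q_2$ and $|Q_1|,|Q_2|\ge R$. Choose a point $o$, on no horizontal or vertical line through an entry, that has $Q_1$ to its southwest and $Q_2$ to its northeast. Since $\pi$ is indecomposable, some entry $w$ is northwest or southeast of $o$, say northwest. Clearly $w\notin Q\cup\{p,q\}$. If $w$ were to the right of $p$, it would be above $q$, with all of $Q_2$ between $w$ and $q$ in position. This contradicts the purity of $q$. In the same way, the purity of $p$ prevents $w$ from being below $q$. So $w$ is northwest of all of $Q$, and $1\ominus Q\in\C$. The claim follows.

Now take $\pi$ together with one of the sets of $t$ good pairs, and remove the $t$ sets $Q$. We can recover $\pi$ and the pairs from the following data:
\begin{itemize}
\item the remaining permutation, with the $t$ entries $p$ marked;
\item for each pair, the pattern of $Q$ and whether the pair is rising or falling;
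\item for each pair and each of the two orders, the word recording which entries between $p$ and $q$ belong to $Q$.
\end{itemize}
In such a word, entries outside $Q$ occur only in the first $R$ and last $R$ places. So there are at most $4^{R+1}$ choices for it once $|Q|$ is known. Put $b=2\cdot16^{R+1}$. If $X$ is the number of permutations in the statement, then
$$X\,\frac{(\beta Kn)^t}{t!}\le O(L^n)\,\frac{n^t}{t!}\,(bW)^t.$$
For $K\ge2bW/\beta$ this gives $X=O(L^n2^{-t})$, and $t$ is linear in $n$.
\end{proof}

A sequence of permutations $\pi_n$ with $|\pi_n|\to\infty$ is \emph{loose} if, for every $R$ and $\varepsilon>0$, there is a $K$ such that at most $\varepsilon|\pi_n|$ entries of $\pi_n$ are $(R,K)$-pure for all large $n$.

\begin{corollary}\label{cor:loose}
If $\C$ is admissible, there are $N_j\to\infty$ and sets $\G_j\subseteq\C_{N_j}$, with $|\G_j|^{1/N_j}\to L$, such that every sequence $\pi_j\in\G_j$ is loose.
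\end{corollary}

\begin{proof}
Let $K_i$ be given by Lemma~\ref{lem:pure} for $R=i$ and $\varepsilon=1/i$. The set $\F$ has upper growth rate $L$. So we can choose $N_j\to\infty$ with $|\F_{N_j}|^{1/N_j}\to L$, such that at least half of the members of $\F_{N_j}$ have fewer than $N_j/i$ entries that are $(i,K_i)$-pure, for all $i\le j$. These members form $\G_j$.
\end{proof}

\section{Merging cycles}\label{sec:merge}

A \emph{break} of a permutation is an integer $i$ such that $i$ and $i+1$ lie in different cycles. This section is devoted to the following result.

\begin{theorem}\label{th:merge}
Let $(\pi_n)$ be a loose sequence of $\sigma$-avoiding permutations of lengths $N=N_n$, and let $0<\delta<1$. Suppose that the entries of each $\pi_n$ are divided by position into at most three intervals, called \emph{blocks}. Then, for large $n$, one can delete entries from $\pi_n$ so that
\begin{enumerate}
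\item the number of entries deleted from each block $A$ is within $N^{2/3}$ of $\delta|A|$, and
\item the pattern of the remaining entries has $o(N)$ breaks.
\end{enumerate}
\end{theorem}

The blocks are needed only for Proposition~\ref{prop:bal}. The proof first deletes entries at random, which leaves $o(N)$ cycles. It then makes small changes to the deleted set as long as they reduce the number of cycles, in the spirit of Karp's patching algorithm \cite{Kar}. The main task is to show that this process cannot stop while many breaks remain.

\subsection{Exchanges and switches}

Let $D$ be a set of entries. The \emph{status} of an entry is \emph{deleted} if it belongs to $D$, and \emph{kept} otherwise. For a kept entry $p$, let $x(p)$ and $y(p)$ be its ranks among the kept entries by position and by value. The pattern of the kept entries is the permutation $\theta$ with $\theta(x(p))=y(p)$. The integers permuted by $\theta$ are called \emph{slots}, and we regard $p$ as an \emph{arc} from the slot $x(p)$ to the slot $y(p)$. The next arc on its cycle is $f(p)$, so that $x(f(p))=y(p)$. We write $\cyc(\theta)$ for the number of cycles.

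An \emph{exchange} $(z,z')$ interchanges the statuses of a deleted entry $z$ and a kept entry $z'$ of the same block. Its \emph{range} is the larger of their horizontal and vertical distances. Its \emph{support} consists of the entries weakly between $z$ and $z'$ in position or in value. Entries outside the support keep their statuses and their ranks.

An exchange is a \emph{switch} if its support contains exactly one kept entry $w\ne z'$, and $w$ lies between $z$ and $z'$ in only one of the two orders. If this is the order by position, the switch is \emph{horizontal} and $x(w)=x(z')\pm1$. Otherwise it is \emph{vertical} and $y(w)=y(z')\pm1$. In both cases the switch multiplies $\theta$ on the right by the transposition of $x(z')$ and $x(w)$. We say that it \emph{joins} these two slots. If they lie in different cycles, the switch merges the two cycles.

Let $G^r$ be the graph on the slots whose edges are the arcs, together with one edge for each pair of slots joined by a switch of range at most $r$. An edge \emph{crosses} a set of slots if exactly one of its ends lies in the set. We will use the following fact.
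\begin{equation}\label{eq:bounded}
\text{The switches whose support contains a given entry join at most 36 pairs.}
\end{equation}
Indeed, $z'$ is either the given entry or one of the two nearest kept entries on one side of it in one of the two orders. Moreover, $w$ is adjacent to $z'$ among the kept entries in one of the two orders.

\subsection{The limit space}

Delete each entry of $\pi_n$ independently with probability $\delta$, and choose independently a uniformly random entry, the \emph{root}. We pass to a limit in which ``near'' and ``far'' have an exact meaning, as with the local limits of \cite{AL,Bor}. Fix a nonprincipal ultrafilter and take the ultraproduct of these probability spaces with its Loeb measure \cite{Loe,ES}. This is a countably additive probability measure. An ultraproduct of events $E_n$ has probability equal to the limit of $\Prob(E_n)$ along the ultrafilter. Ultraproducts of sets are called \emph{internal}.

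Entries, slots and $\theta$ now refer to the ultraproduct, where a distance is either finite or infinite. From now on exchanges have finite range, and $G$ is the union of the graphs $G^r$ over finite $r$.

The \emph{column} of an entry is the set of entries at finite horizontal distance from it. Its \emph{row} is the set of entries at finite vertical distance. A row and a column count as different objects even when they are equal as sets. A \emph{track} is a nonempty intersection of a row and a column. The \emph{clusters} are the classes of the equivalence relation generated by sharing a row or a column.

An entry is \emph{reachable} if it is obtained from the root by finitely many steps, each of which moves to a neighbor in one of the two orders or applies $f^{\pm1}$. There are countably many reachable entries. Unless stated otherwise, we consider only these entries and their rows, columns, clusters and slots. We use two invariance principles.
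\begin{itemize}
\item[(I1)] For fixed $D$, each step is an injective partial map on the entries of $\pi_n$. Hence a property that holds almost surely at the root holds almost surely at all reachable entries. For example, every row and column is ordered like $\mathbb Z$, and every column lies inside a block.
\item[(I2)] The cluster of the root does not depend on $D$, and given this cluster the statuses of its entries are independent. Interchanging the statuses of two of its entries, specified by paths from the root, preserves the measure. Hence an almost sure property remains true, almost surely, after every finite sequence of exchanges in this cluster.
\end{itemize}

Call a cluster \emph{flat} if it consists of one row and one column, equal as sets, and some entry of it is inverted with only finitely many, or with all but finitely many, of the others.

\begin{lemma}\label{lem:basic}
Almost surely, the following hold.
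\begin{enumerate}
\item No track has a leftmost, rightmost, lowest or highest entry.
\item A horizontal and a vertical line through entries of a cluster cut each track of that cluster into four quadrants. Each infinite quadrant contains infinitely many kept and infinitely many deleted entries.
\item No cluster is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a grid with bands of width $K$, at most $2cN/K$ entries are rightmost in their cell, by Theorem~\ref{th:MT}. So the root is rightmost in its track with probability at most $2c/K$, for every $K$. The other directions are the same.

(2) There are countably many such quadrants in the cluster of the root, and they do not depend on $D$.

(3) A flat cluster has an entry that is $(R,K)$-pure for some finite $R$ and all finite $K$. This has probability zero because the sequence is loose.
\end{proof}

The \emph{slots of a column} are the ranks $x(p)$ of its kept entries, and the \emph{slots of a row} are the ranks $y(p)$ of its kept entries. By Lemma~\ref{lem:basic}, each of these sets is an interval ordered like $\mathbb Z$. It is unchanged by finitely many exchanges in the cluster.

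\begin{lemma}\label{lem:flex}
Almost surely, for every track $T$, with column $P$ and row $V$, there are entries $z,z'\in T$ and $w$ with the following property. For each slot $i$ of $P$, after suitable finitely many exchanges in the cluster, $(z,z')$ is a switch whose other kept entry is $w$, and $x(z')=i$. Alternatively, one can prescribe $y(z')$ to be any slot of $V$.
\end{lemma}

\begin{proof}
Suppose that for all $z,z'\in T$ the same entries lie between them in both orders. Lemma~\ref{lem:basic}(1) then gives $P=V=T$, and the two orders on $T$ are equal or opposite. So the cluster is flat. Hence there are $z,z'\in T$ and an entry $w$ lying between them in exactly one order.

Let $Z$ be the finite set of entries weakly between $z$ and $z'$ in either order. We want $z'$ and $w$ to be kept and the rest of $Z$ to be deleted. Exchange each entry of $Z$ that has the wrong status with an entry of its own track outside $Z$. Next, exchanging two entries of $T\setminus Z$ on opposite sides of $z'$ in position changes $x(z')$ by $1$ or $-1$, as we choose. Lemma~\ref{lem:basic} provides such entries as often as needed. The same argument works for $y(z')$.
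\end{proof}

\subsection{The tree of clusters}

Each row $V$ has the same slots as exactly one column $P$, and conversely. We call $(V,P)$ a \emph{link}, directed from the cluster of $V$ to the cluster of $P$. The map $f$ sends the kept entries of $V$ onto those of $P$.

\begin{prop}\label{prop:tree}
Almost surely, the undirected multigraph whose vertices are the clusters and whose edges are the links is a tree.
\end{prop}

\begin{proof}
The multigraph is connected. Suppose that it has a cycle, formed by $\ell\ge1$ distinct links $(V_j,P_j)$ and $\ell$ distinct clusters. Call the rows $V_j$ and the columns $P_j$ \emph{marked}. Each cluster on the cycle contains exactly two marked objects. Choose kept entries $a_j\in V_j$, and let $b_j=f(a_j)\in P_j$.

For any entry $z$, reachable or not, define its \emph{type} $\mathbf t(z)\in\{-1,0,1\}^\ell$ by
$$\mathbf t_j(z)=\mathbf 1[z\text{ is below }a_j]-\mathbf 1[z\text{ is left of }b_j].$$
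The vector $\Phi=\sum_{z\notin D}\mathbf t(z)$ has coordinates $y(a_j)-x(b_j)$, so $\Phi=0$. Call a type \emph{rich} if infinitely many kept entries and infinitely many deleted entries have it. On a given track, the type depends only on the quadrant with respect to at most one $a_i$ and at most one $b_j$. By Lemma~\ref{lem:basic}(2), all but finitely many entries of each track have a rich type.

\smallskip
\emph{Step 1: the rich types span $\mathbb R^\ell$.} Suppose that a nonzero vector $(\gamma_j)$ is orthogonal to all of them, and put
$$\varphi(z)=\sum_j\gamma_j\mathbf 1[z\text{ is left of }b_j],\qquad \psi(z)=\sum_j\gamma_j\mathbf 1[z\text{ is below }a_j].$$
Then $\varphi=\psi$ on all but finitely many entries of each track. The function $\varphi$ is constant on unmarked columns, and $\psi$ is constant on unmarked rows.

Take $j$ with $\gamma_j\neq0$. The function $\varphi$ takes two values on $P_j$. By Lemma~\ref{lem:basic}(1), it takes both of them infinitely often on every track in $P_j$. So $\psi$ is nonconstant on every row that meets $P_j$, and all these rows are marked. The cluster has only one marked object besides $P_j$, so there is only one such row, say $V_i$, and $\gamma_i\ne0$. By the symmetric argument, $P_j$ is the only column that meets $V_i$.

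The cluster is therefore $P_j=V_i$. Within it, the set of entries left of $b_j$ differs by a finite set from the set of entries below $a_i$, or from the complement of that set. So the cluster is flat, a contradiction.

\smallskip
\emph{Step 2: the cycle has probability zero.} This is an estimate of Littlewood--Offord type. By Step 1 there are integers $m_s$, which vanish unless the type $s$ is rich, such that
$$\sum_sm_s\,s=(0,\dots,0,q),\qquad q\ge1.$$
By (I1) and countable additivity, we may fix $\ell$, the vector $\mathbf m=(m_s)$, the directions of the links, and the paths inside the clusters that lead from the chosen entry of each link to that of the next. We may also assume that the root is the entry at which the $\ell$th link enters the first cluster. The list $(a_j,b_j)_{j\le\ell}$ is then computed from the root by following these paths and crossing only the first $\ell-1$ links.

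Return to finite $n$. Let $E_M$ be the event that this computation produces a list of kept entries, that $\Phi=0$, and that each type with $m_s\ne0$ has at least $M$ kept and at least $M$ deleted entries. It suffices to show that $\Prob(E_M)\to0$ as $M\to\infty$, uniformly in $n$.

Fix the root and a list compatible with the paths. Let $E$ be the event that the entries of this list are kept and $\Phi_1=\dots=\Phi_{\ell-1}=0$. This says that the computation returns this list and its entries are kept, so the events $E$ for different lists are disjoint.

Condition on the listed entries being kept, and let $k_s$ be the number of other kept entries of type $s$. The $k_s$ are independent binomial variables. Let $\mu$ be the law of $\mathbf k=(k_s)$. Along each line $\mathbf k+\mathbb Z\mathbf m$, the coordinates $\Phi_1,\dots,\Phi_{\ell-1}$ are constant and $\Phi_\ell$ vanishes at most once.

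Fix an integer $H$. For fixed $u$, the ratio $\binom\nu{k+u}\binom\nu{k-u}/\binom\nu k^2$ tends to $1$ as $\min(k,\nu-k)\to\infty$. So, if $M$ is large and $\mathbf k$ is compatible with $E_M$, then for $1\le h\le H$ we have
$$\mu(\mathbf k+h\mathbf m)+\mu(\mathbf k-h\mathbf m)\ge2\sqrt{\mu(\mathbf k+h\mathbf m)\,\mu(\mathbf k-h\mathbf m)}\ge\mu(\mathbf k).$$
Thus $\mathbf k$ carries at most a fraction $1/H$ of the mass of its line, and $\Prob(E\cap E_M)\le\Prob(E)/H$. Summing over the lists gives $\Prob(E_M)\le1/H$.
\end{proof}

Since the clusters form a tree, we can give them integer \emph{levels} that increase by one along each link. We assign the slot $x(p)$ to the cluster of $p$, and give it the level of that cluster. Arcs raise the level by one, and switches join slots of the same cluster. In particular, the orbit of a kept root is almost surely infinite. A permutation of length at most $N$ has at most $N/\Lambda$ cycles longer than $\Lambda$, and the ultrafilter was arbitrary. It follows that
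\begin{equation}\label{eq:few}
\Ex\,\cyc(\theta)=o(N).
\end{equation}

\subsection{Connections between orbits}

Let $i$ be a slot of level $h$, and consider the subgraph of $G$ formed by the edges that have an end of level less than $h$. Let $U(i)$ be the set of slots of level $h$ in the component of $i$ in this subgraph. The next proof is modeled on the local modification arguments of percolation theory; see \cite{LS}.

\begin{lemma}\label{lem:U}
Almost surely, $U(i)$ is infinite for every slot $i$.
\end{lemma}

\begin{proof}
We have $\theta(U(i))\subseteq U(\theta(i))$. The inclusion is strict if a switch joins $U(i)$ to a slot $j\notin U(i)$, since then $\theta(j)\in U(\theta(i))$. So $|U(x(p))|$ is nondecreasing under $f$. As $f$ preserves the measure, this function is almost surely invariant. Hence, almost surely,
\begin{equation}\label{eq:closed}
\text{if $U(i)$ is finite, then no switch joins it to its complement.}
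\end{equation}

Suppose that the root is kept, that its slot is $i$, and that $U(i)$ is finite. Let $P$ be its column and $B$ its cluster. In the subgraph that defines $U(i)$, a slot of level $h$ has only one edge, its incoming arc. So a path from $i$ enters the branch of the tree that lies beyond the link of $P$, and it can leave that branch only by ending at a slot of $P$. This has two consequences. First, the set $I$ of slots of $B$ in $U(i)$ consists of slots of $P$. Second, $U(i)$ is unchanged by exchanges in $B$.

Apply Lemma~\ref{lem:flex} to a track in $P$. Prescribe $x(z')=\min I$ if $w$ is an entry of $P$ to the left of $z'$, and $x(z')=\max I$ otherwise. The resulting switch joins $x(z')\in U(i)$ to $x(w)\notin U(i)$. So \eqref{eq:closed} fails after finitely many exchanges in $B$, and by (I2) this has probability zero.
\end{proof}

\begin{lemma}\label{lem:exp}
Almost surely, for every slot $i$ and every $M$ there are finite $\Lambda$ and $r$ such that every finite set of slots containing $i,\theta^{-1}(i),\dots,\theta^{-\Lambda}(i)$ is crossed by more than $M$ edges of $G^r$.
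\end{lemma}

\begin{proof}
By Lemma~\ref{lem:U}, each slot $j$ belongs to a finite connected subgraph of $G$ that contains $M+1$ slots of the level of $j$ and none of higher level. Moving backwards along the orbit of $i$, choose $M+1$ slots whose subgraphs occupy disjoint ranges of levels. Take $\Lambda$ large enough to reach these slots, and $r$ large enough for $G^r$ to contain their subgraphs.

Suppose that at most $M$ edges of $G^r$ cross a finite set $Y$ as in the statement. Then one of the subgraphs has no crossing edge, so it lies inside $Y$. Its $M+1$ slots of equal level lie on distinct infinite orbits, and each of these orbits has to leave $Y$. This gives $M+1$ crossing arcs, a contradiction.
\end{proof}

\subsection{Stable deletions}

For finite $n$, put $R=\lfloor(N/(1+\Ex\,\cyc(\theta)))^{1/3}\rfloor$. By \eqref{eq:few}, $R\to\infty$. Starting from $D$, repeat the following according to some fixed rule, for as long as possible: perform a sequence of at most $R$ exchanges, each of range at most $R$, whose total effect is to reduce the number of cycles. Let $D^*$ be the final set.

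There are at most $\cyc(\theta)$ rounds, and each affects at most $2R(R+1)$ entries. So the expected number of entries whose status or ranks have changed is $o(N)$. By (I1), almost surely no reachable entry is affected. Therefore the conclusions of Lemmas~\ref{lem:flex} and~\ref{lem:exp} and of Proposition~\ref{prop:tree} also hold for $D^*$.

From now on $\theta$, $f$ and $G$ refer to $D^*$, and $G$ includes all slots, reachable or not. By construction, $D^*$ is \emph{stable}: no finite sequence of exchanges, made anywhere, reduces the number of cycles.

\begin{lemma}\label{lem:thin}
Almost surely the following holds. Let $Y$ be an internal set of slots that is crossed by at least one arc, and suppose that all arcs crossing $Y$ are entries of the cluster of the root. Then infinitely many edges of $G$ cross $Y$.
\end{lemma}

\begin{proof}
For an integer $M$ and an entry $p$, let $Z(p)$ be the set of entries obtained from $p$ by at most $M$ moves to a neighbor in one of the two orders. It has at most $m=5^M$ elements. Call $p$ \emph{$r$-bad} if there is an internal set $Y$, crossed by at most $M$ edges of $G^r$, whose crossing arcs form a nonempty subset of $Z(p)$. If the lemma fails, there are $M$ and $\eta>0$ such that, for every finite $r$, the root is $r$-bad with probability greater than $\eta$.

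By Proposition~\ref{prop:tree} and Lemma~\ref{lem:exp}, we can fix $\Lambda$ and $r$ so that, with probability greater than $1-\eta/2$, every kept entry $a\in Z(p)$, where $p$ is the root, satisfies:
\begin{itemize}
\item[(a)] none of $f^{-1}(a),\dots,f^{-\Lambda}(a)$ lies in $Z(p)$;
\item[(b)] every set of at most $2/\gamma$ slots that contains $x(a)$ and its $\Lambda$ predecessors under $\theta$ is crossed by more than $4M$ edges of $G^r$.
\end{itemize}
Here $\gamma=\eta/(2m^2(\Lambda+1)^2)$. These conditions are internal. Hence, for some finite $n$ and some outcome $D^*$, at least $\eta N/2$ entries $p$ are $r$-bad and satisfy (a) and (b). We work in this finite permutation.

Let $Z^+(p)$ be $Z(p)$ together with the entries listed in (a). It has at most $m(\Lambda+1)$ elements, and each entry lies in at most $m(\Lambda+1)$ such sets. So among our entries we can choose $p_1,\dots,p_t$, with $t\ge\gamma N$, whose sets $Z^+(p_u)$ are disjoint. Let $Y_1,\dots,Y_t$ be the corresponding sets of slots. The \emph{atoms} are the nonempty parts of the partition of the slots that they generate.

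The functions $\mathbf 1_{Y_u}\circ\theta-\mathbf 1_{Y_u}$ are nonzero and have disjoint supports, so they are linearly independent. Each is a sum of the analogous functions for atoms. Therefore at least $t$ atoms are not invariant under $\theta$. An edge that crosses an atom crosses some $Y_u$, and it crosses at most two atoms. So fewer than $t/2$ atoms are crossed by more than $4M$ edges. Also, fewer than $t/2$ atoms have more than $2/\gamma$ slots. Hence there is an atom $Y$ that is not invariant, has at most $2/\gamma$ slots, and is crossed by at most $4M$ edges.

Some arc $a$ has $x(a)\in Y$ and $y(a)\notin Y$, and $a$ belongs to some $Z(p_u)$. By (a) and the disjointness of the sets $Z^+$, none of the $\Lambda$ arcs preceding $a$ crosses any $Y_v$. So the $\Lambda$ predecessors of $x(a)$ lie in $Y$. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:merge}]
Let $\theta'$ be obtained from $\theta$ by finitely many exchanges in the cluster of the root. We claim that, almost surely, \emph{each cycle of every such $\theta'$ is contained in a cycle of $\theta$}.

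Suppose that some cycle of $\theta'$ meets two cycles of $\theta$. Starting from $\theta'$, we merge cycles as follows. Assume that some current cycle $Y$ is not invariant under $\theta$. Since $Y$ is a union of cycles of $\theta'$, the arcs of $\theta$ that cross it are among the finitely many arcs changed by the initial exchanges. By Lemma~\ref{lem:thin}, infinitely many pairs of slots joined by switches of $D^*$ cross $Y$. By \eqref{eq:bounded}, one of these switches has support disjoint from all supports used so far. It is therefore still a switch, and it joins the same two slots. We apply it, merging $Y$ with another cycle.

The difference $\cyc(\theta')-\cyc(\theta)$ is finite, and by stability the number of cycles never drops below $\cyc(\theta)$. So the process stops after finitely many steps. At that point every cycle is a union of cycles of $\theta$, and one of them contains at least two. This contradicts stability and proves the claim.

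Now let $P$ be the column of the root and $V$ its row, and take $z,z',w$ from Lemma~\ref{lem:flex} for the track $P\cap V$. Apply the claim to the permutations just before and just after the switch $(z,z')$. It shows that $x(z')$, $y(z')$, $x(w)$ and $y(w)$, computed just before the switch, lie in one cycle of $\theta$.

If the switch is horizontal, then $x(z')$ and $x(w)$ can be any two consecutive slots of $P$. So all slots of $P$ lie in one cycle. If the switch is vertical, the same reasoning puts all slots of $V$ in one cycle. Since $x(z')$ can be any slot of $P$, while $y(z')$ is a slot of $V$, the slots of $P$ lie in that cycle too.

Thus, almost surely, the slot of a kept root is not a break. As the ultrafilter was arbitrary, the expected number of breaks is $o(N)$. Finally, $D^*$ and $D$ have the same number of entries in each block. The theorem follows from the inequalities of Markov and Chebyshev.
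\end{proof}

\section{Arbitrary restrictions}\label{sec:general}

\begin{theorem}\label{th:main}
Let $\C$ be a class with upper growth rate $L$.
\begin{enumerate}
\item If $\sum_n|\C_n|L^{-n}<\infty$, then the cyclic permutations in $\C$ have upper growth rate $L$.
\item If $\C$ is sum-closed or skew-closed, then the cyclic permutations in $\C$ have upper growth rate $L$ if and only if $\C$ is not supercritical.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c_m$ be the number of cyclic members of $\C_m$. Assume first that $\C$ is admissible. Suppose, for a contradiction, that $c_m\le\kappa\lambda^m$ for all $m$, where $\kappa\ge1$ and $1\le\lambda<L$.

We bound the number of permutations $\theta\in\C$ that have length at most $N$ and at most $\eta N$ breaks, where $\eta\to0$ as $N\to\infty$. There are $e^{o(N)}$ choices for the length and the breaks. The breaks cut the slots into $t=o(N)$ intervals, each contained in a cycle. Use these intervals as horizontal and vertical bands. By Theorem~\ref{th:MT}, there are at most $c^t$ choices for the set of nonempty cells. This set determines which intervals belong to the same cycle, because the cycles are the connected components of the graph it defines on the intervals. Then $\theta$ is determined by the patterns of its cycles, which are cyclic members of $\C$. So the number of permutations $\theta$ is at most $\lambda^Ne^{o(N)}$.

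Take the sets $\G_j$ of Corollary~\ref{cor:loose}, write $N=N_j$, and fix $\delta$. Apply Theorem~\ref{th:merge}, with one block, to the member of each $\G_j$ for which the least attainable number of breaks is largest. It follows that every $\pi\in\G_j$ yields one of the permutations $\theta$ just counted, after the deletion of $d=(\delta+o(1))N$ entries. We recover $\pi$ from $\theta$ and from the positions, the values and the pattern of the deleted entries. So each $\theta$ arises from at most $\binom Nd^2a_d$ permutations $\pi$. Taking $N$th roots,
$$L\le\lambda\,L^\delta\left(\delta^{-\delta}(1-\delta)^{-(1-\delta)}\right)^2.$$
Letting $\delta\to0$ gives $L\le\lambda$, a contradiction. This proves (1) and the ``if'' part of (2).

\medskip

Conversely, let $\C$ be supercritical. If $\C$ is sum-closed, it suffices to note that cyclic permutations are indecomposable. So let $\C$ be skew-closed, and put $\rho=1/L$. The radius of convergence of $S$ exceeds $\rho$, and hence $S(\rho)=1$. Since $s_1=1$, the only zero of $1-S(z)$ in $|z|\le\rho$ is a simple zero at $\rho$. Thus $u_n=a_n\rho^n$ converges exponentially fast to a positive constant.

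Consider the renewal process that starts at $0$ and makes a step of length $j$ with probability $s_j\rho^j$. It visits $n$ with probability $u_n$. Let $T$ be the first positive integer visited by both of two independent copies. Then
$$\Ex z^T=1-\Big(\sum_{n\ge0}u_n^2z^n\Big)^{-1},$$
which is analytic at $z=1$ and equals $1$ there. By Pringsheim's theorem \cite{FS}, $\Prob(T>n)$ decays exponentially.

Give each member of $\C_n$ the weight $\rho^n$. Those with a skew component longer than $n/6$ have exponentially small total weight. For each of the others, read its components from the left until their total length reaches $n/3$, and do the same from the right. The two lists are disjoint, and the possible parts between them have total weight at most~1. If the two lists had a common partial sum $j\le n/3$, the first $j$ and the last $j$ integers would form an invariant set. So the cyclic permutations among these have total weight at most $\Prob(T>n/3)$. Hence $c_n\rho^n$ decays exponentially.
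\end{proof}

For example, separable permutations are closed under both operations, and $1\ominus\pi$ is sum-indecomposable for every $\pi$. So separable cycles have upper growth rate $3+2\sqrt2$. On the other hand, $\Av(132,213)$ is skew-closed, with one indecomposable member of each length. It is supercritical, which accounts for the gap found in \cite{Hua}.

In a sum-closed class, forbidding fixed points turns out to be the decisive restriction.

\begin{corollary}
In a sum-closed class, the derangements attain the upper growth rate of the class if and only if the cyclic permutations do.
\end{corollary}

\begin{proof}
Cyclic permutations of length at least 2 are derangements. If the cyclic permutations do not attain $L$, the class is supercritical. A derangement has no component of length~1, so derangements are dominated coefficientwise by $1/(1-S(z)+z)$. This series converges beyond $1/L$.
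\end{proof}

Call a permutation \emph{balanced} if it has the form $\alpha\ominus\beta$ with $|\alpha|=|\beta|$. The next section uses the following refinement.

\begin{prop}\label{prop:bal}
If $\C$ is skew-closed and not supercritical, then its balanced cyclic permutations have upper growth rate $L$.
\end{prop}

\begin{proof}
Repeat the first part of the previous proof with the permutations $\alpha\ominus\omega\ominus\beta$, where $\alpha,\beta\in\G_j$ and $\omega$ is decreasing of length $\lfloor N_j^{3/4}\rfloor$. Every sequence of these is loose. Use the three summands as blocks in Theorem~\ref{th:merge}. The remaining parts of $\alpha$ and $\beta$ differ in length by $O(N_j^{2/3})$, which is less than what remains of $\omega$. So the result is balanced, apart from a possible fixed point in the center. The pattern of each cycle of a balanced permutation is balanced. Hence the same count applies with only balanced cycles and the cycle of length~1.
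\end{proof}

\section{Single restrictions}\label{sec:single}

Let $\sigma$ have length $k\ge3$. Let $L(\sigma)$ be the growth rate of $\Av(\sigma)$, its \emph{Stanley--Wilf limit}, and let $c_n(\sigma)$ be the number of $\sigma$-avoiding $n$-cycles.

Call $\sigma$ \emph{framed} if $\sigma$ or its reverse has the form $1\ominus\tau\ominus1$. Call it \emph{special} if, in addition, $\tau$ has at least two skew components and its first and last components both have length at least~2. The shortest special patterns are $645231$ and $132546$. There are $O((k-4)!)$ special patterns of length $k$.

\begin{theorem}\label{th:single}
If $\sigma$ is not special, then $\limsup c_n(\sigma)^{1/n}=L(\sigma)$. If moreover $\sigma$ is framed, then $\lim c_n(\sigma)^{1/n}=L(\sigma)$.
\end{theorem}

By Theorem~\ref{th:main}, the first statement amounts to showing that $\Av(\sigma)$ is not supercritical. This property is invariant under reversal, so we may assume that $\sigma$ is sum-indecomposable. Then $\Av(\sigma)$ is sum-closed, and there are three cases:
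\begin{itemize}
\item[\bf a)] $\sigma$ is not framed;
\item[\bf b)] $\sigma=1\ominus\tau\ominus1$, and the first or last skew component of $\tau$ has length 1;
\item[\bf c)] $\sigma=1\ominus\tau\ominus1$, and $\tau$ is skew-indecomposable.
\end{itemize}
Cases a) and b) are due to B\'ona \cite{Bon}, who used them to prove that the generating function of $\Av(\sigma)$ is not rational. The preprint \cite{Rem} announces nonrationality for the other patterns. We do not use it.

\subsection{a, b) Patterns with a free corner, and their equivalents}

In case a), either $\sigma$ does not start with $k$ or it does not end with $1$. Accordingly, one of the maps $\pi\mapsto1\ominus\pi$ and $\pi\mapsto\pi\ominus1$ sends $\Av(\sigma)$ injectively into its indecomposable members.

In case b), after taking the inverse if necessary, $\sigma=21\ominus\nu$ with $\nu$ nonempty. The patterns $21\ominus\nu$ and $12\ominus\nu$ have equally many avoiders of each length \cite{BWX}. Both classes are sum-closed, so they have the same series $S$. The pattern $12\ominus\nu$ belongs to case a).

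\subsection{c) $1\ominus\tau\ominus1$ with $\tau$ skew-indecomposable}

We use a staircase decomposition similar to the one for 1324 in \cite{BBEP}, and we run many staircases in parallel.

\begin{prop}
If $\tau$ is nonempty and skew-indecomposable, and $\sigma=1\ominus\tau\ominus1$, then $\Av(\sigma)$ is not supercritical.
\end{prop}

\begin{proof}
Let $\alpha\in\Av(\sigma)$ have length $m$. We divide its entries into \emph{cells} $B_1,A_1,B_2,A_2,\dots,B_t,A_t$, where $t\le m$. The cell $B_1$ consists of the lowest entry. The cell $A_i$, which may be empty, consists of the unused entries to the left of the rightmost entry of $B_i$. If unused entries remain, $B_{i+1}$ consists of those below the highest entry of $A_i$. When there are none of these, $B_{i+1}$ consists of the lowest unused entry.

By induction, the used entries form an initial segment by position after each $A_i$, and an initial segment by value after each $B_i$. So, read from left to right, $\alpha$ is the concatenation of the \emph{vertical pieces} $A_i\cup B_i$. Read from bottom to top, it is the concatenation of $B_1$ and the \emph{horizontal pieces} $A_i\cup B_{i+1}$, where $B_{t+1}=\emptyset$. We have the following properties.
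\begin{itemize}
\item[(S1)] The vertical piece $A_i\cup B_i$ ends with an entry of $B_i$.
\item[(S2)] For $i<t$, the horizontal piece $A_i\cup B_{i+1}$ ends as soon as all of $A_i$ and at least one entry of $B_{i+1}$ have appeared.
\item[(S3)] Each $A_i$ avoids $1\ominus\tau$, and each $B_i$ avoids $\tau\ominus1$.
\end{itemize}
For (S3), note that the rightmost entry of $B_i$ is southeast of all of $A_i$. Also, a cell $B_i$ with more than one entry lies southeast of the highest entry of $A_{i-1}$.

Choose $t$ so that at least $a_m/m$ permutations $\alpha$ have this value of $t$. Let $\alpha^1,\dots,\alpha^J$ be any of these, with cells $A_i^a$ and $B_i^a$. Let $\alpha^0$ have the one-entry cells $A_i^0=\{u_i\}$ for $i\le t$ and $B_i^0=\{v_i\}$ for $i\le t+1$, ordered as
$$u_1v_1\,u_2v_2\cdots u_tv_t\,v_{t+1}\ \text{ by position},\qquad v_1\,v_2u_1\,v_3u_2\cdots v_{t+1}u_t\ \text{ by value}.$$
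It avoids 321, and hence $\sigma$.

We interlace $\alpha^0,\dots,\alpha^J$ into one permutation $\Pi$. By position, list the first vertical pieces of $\alpha^0,\dots,\alpha^J$, then their second vertical pieces, and so on. By value, list the cells $B_1^0,\dots,B_1^J$, and then the horizontal pieces in the same manner. Each $\alpha^a$ keeps its pattern. Write $\mathbf A_i=\bigcup_aA_i^a$ and $\mathbf B_i=\bigcup_aB_i^a$. Two inverted entries of $\Pi$ either lie in the same cell of the same $\alpha^a$, or the northwest one lies in some $\mathbf A_i$ and the other lies in $\mathbf B_i\cup\mathbf B_{i+1}$.

\emph{The permutation $\Pi$ is indecomposable.} The entry $u_i$ is inverted with all of $\mathbf B_i$, and $v_{i+1}$ is inverted with all of $\mathbf A_i$. So the graph of inversions is connected.

\emph{The permutation $\Pi$ avoids $\sigma$.} In an occurrence of $\sigma$, the first entry is northwest of all the others and the last entry is southeast of all the others. The occurrence cannot lie within one $\alpha^a$. By the description of the inversions, it is therefore contained in $A_i^a\cup B_j^b$ for some $a\ne b$, with its first entry in $A_i^a$ and its last entry in $B_j^b$. These two cells are separated in both orders, so $A_i^a$ is entirely northwest of $B_j^b$. Since $\tau$ is skew-indecomposable, either $A_i^a$ contains $1\ominus\tau$ or $B_j^b$ contains $\tau\ominus1$. This contradicts (S3).

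\emph{The construction can be inverted.} Suppose that we know $\Pi$ and the sets $\mathbf A_i$ and $\mathbf B_i$. These sets are determined by $O(t)$ horizontal and vertical lines, so for fixed $m$ there are only polynomially many possibilities in $J$. The entries of $\alpha^0$ are then known, and $|B_1^a|=1$ for all $a$. Given the numbers $|B_i^a|$, property (S1) splits $\mathbf A_i\cup\mathbf B_i$ into its vertical pieces, which gives the numbers $|A_i^a|$. Then (S2) splits $\mathbf A_i\cup\mathbf B_{i+1}$ into its horizontal pieces, which gives the numbers $|B_{i+1}^a|$. In this way we recover all the $\alpha^a$.

Hence $s_{Jm+2t+1}\ge(a_m/m)^J/J^{O(m)}$. Letting $J\to\infty$ and then $m\to\infty$ gives $\limsup s_n^{1/n}\ge L(\sigma)$.
\end{proof}

\subsection{Existence of the limit}

It remains to prove the second statement of Theorem~\ref{th:single}. Write $c_n=c_n(\sigma)$.

Let $\sigma=1\ominus\tau\ominus1$, and let $\alpha$ and $\beta$ be cyclic and avoid $\sigma$. In $\alpha\oplus\beta$, interchange the values of the highest entry of $\alpha$ and the lowest entry of $\beta$. The result is cyclic. It has exactly one new inversion, and no third entry is inverted with both entries of that inversion. Every inversion of $\sigma$ is part of a 321 pattern, so the result avoids $\sigma$. Thus $c_{m+n}\ge c_mc_n$, and the limit exists by Fekete's lemma.

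Now let $\sigma=1\oplus\tau\oplus1$, and let $b_m$ count the balanced cyclic $\sigma$-avoiding permutations of length $2m$. Let $\alpha\ominus\beta$ be one of them, with $|\alpha|=|\beta|$, and let $\chi$ be cyclic and avoid $\sigma$. Then $\alpha\ominus\chi\ominus\beta$ has two cycles. Interchanging the values of the lowest entry of $\alpha$ and the highest entry of $\chi$ merges them. The result avoids $\sigma$, by the mirror image of the previous argument. Thus $c_{2m+n}\ge b_mc_n$. Since $b_1=c_1=c_2=1$, every $c_n$ is positive, and $\liminf c_n^{1/n}\ge b_m^{1/(2m)}$ for every $m$. Proposition~\ref{prop:bal} completes the proof.\qed

\begin{corollary}
We have
$$\lim_{n\to\infty}c_n(1324)^{1/n}=\lim_{n\to\infty}c_n(4231)^{1/n}=L(1324).$$
\end{corollary}

\section{Final remarks}

We have not decided whether the cycles avoiding a special pattern, such as 132546, attain the Stanley--Wilf limit. By Theorem~\ref{th:main}, this is now equivalent to a statement that does not mention cycles, namely that the class is not supercritical.

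For general classes our results concern upper growth rates, and the limiting argument of Section~\ref{sec:merge} gives no bound on the subexponential factor. A quantitative form of Theorem~\ref{th:merge} would be of interest. So would a criterion for classes that are neither sum-closed nor skew-closed. The hypothesis of Theorem~\ref{th:main}(1) is not necessary there: $\Av(132,231)$ has $2^{n-1}$ members of length $n$, and its cycles have growth rate~2 \cite{AE}.

Finally, our cycles are obtained by modifying permutations of the class, so the method says little about a uniformly random member. We do not know whether a random $\sigma$-avoiding permutation of length $n$ has $o(n)$ cycles for every pattern $\sigma$ of length at least~3.

\end{document}
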